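\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{add}[lemma]{Addendum}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

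\title[Physical measures of discretizations: a short proof]
{Physical measures of discretizations of generic diffeomorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which invariant measures can be observed when a diffeomorphism is iterated with
finite precision? Guihéneuf proved that, for a generic conservative
$C^1$-diffeomorphism of the torus and a Baire-generic starting point, all of them
can. His proof forces two orbits of a discretization to merge, through a study of
roundoff errors for sequences of linear maps. We give a short proof in which no
orbits merge: the starting point is placed on a periodic orbit that passes close to
every point of the torus and has the required statistics. Apart from textbook facts,
we use only the classical closing and connecting lemmas on which the original proof
also rests.

\medskip
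\noindent\textsc{Résumé.}
Quelles mesures invariantes peut-on observer en itérant un difféomorphisme avec une
précision finie~? Toutes, d'après un théorème de Guihéneuf, si le difféomorphisme
conservatif de classe $C^1$ et le point de départ sont génériques. Nous en donnons une
preuve courte, qui place le point de départ sur une orbite périodique bien choisie et
évite ainsi toute étude des erreurs d'arrondi.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the statistical behaviour of the orbits that a computer
produces when it iterates a generic conservative diffeomorphism. An invariant measure
is called \emph{physical} when it is the limit of the Birkhoff averages of a set of
points of positive Lebesgue measure. One might hope that computed orbits single out
these measures. A theorem of P.-A.~Guihéneuf says that they do not, and our purpose is
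to give a short proof of it.

\medskip

Let $n\ge 2$, and let $\D=\Diff^1(\T^n,\Leb)$ be the group of $C^1$-diffeomorphisms of
$\T^n=\R^n/\Z^n$ that preserve Lebesgue measure.\footnote{On the circle, the
reflections would be counterexamples to Theorem~\ref{TheoA}.} With the $C^1$ topology,
it is a topological group and a Baire space. A property is \emph{generic} if it holds
on a countable intersection of open dense sets. Rounding is modelled by the grids
$E_N=(\frac1N\Z/\Z)^n$ and by the maps $P_N:\T^n\to E_N$ that send each point to a
nearest point of the grid, ties being broken in any fixed way.

\begin{definition}
The \emph{discretization} of order $N$ of $f$ is the map
$f_N=P_N\circ f:E_N\to E_N$. For $x\in\T^n$, the orbit of $P_N(x)$ under $f_N$ ends up
on a periodic orbit; we write $\mu_x^{f_N}$ for the uniform probability measure on
this periodic orbit.
\end{definition}

For a generic conservative homeomorphism and any point $x$, the measures
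$\mu_x^{f_N}$ accumulate on all the invariant probability measures in the weak-*
topology \cite{Gui15}. The differentiable counterpart is the main result of
\cite{Gui18}.

\begin{theo}[Guihéneuf]\label{TheoA}
A generic $f\in\Diff^1(\T^n,\Leb)$ has the following property. For a generic point
$x\in\T^n$ and every $f$-invariant probability measure $\mu$, there are integers
$N_1<N_2<\cdots$ such that
\[\mu_x^{f_{N_k}}\underset{k\to+\infty}{\longrightarrow}\mu.\]
\end{theo}

The proof in \cite{Gui18}, which is the only one we know of, starts from a periodic
orbit whose measure is close to $\mu$, and from a point of its stable manifold lying in
a prescribed open set. It then forces the discretized orbit of this point to land
exactly on the periodic orbit. Nearly all of the work goes into this landing. It
requires an ergodic closing lemma that controls Oseledets subspaces, a conservative
linearization based on Avila's regularization theorem, and a theorem, proved with model
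sets, on the loss of injectivity of discretized linear maps.

Our observation is that no landing is needed. As $f$ is conservative, the measure
$(1-\theta)\mu+\theta\Leb$ is invariant; for small $\theta>0$ it is close to $\mu$ and
has full support. A periodic orbit that approximates it passes near every point, so
\emph{the starting point can be taken on the periodic orbit itself}. It then remains to
move a finite set onto the grid, which a conjugacy close to the identity does. The same
argument shows that one sequence $(N_k)$ serves for all the points of a given countable
set, and that it can be taken in any given infinite set of orders, such as the powers of
$10$ (Addendum~\ref{Add}).

\medskip

Several of the ideas below are borrowed. Putting periodic orbits on the grid and then
applying Baire's theorem is Guihéneuf's method. In his thesis
\cite[Corollary~10.9]{Gui16}, he shows that every invariant measure of a generic $f$ is
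a limit of invariant measures of the discretizations; we need the approximating measure
to be carried by a single periodic orbit.

The density of periodic measures among invariant ones goes back to K.~Sigmund
\cite{Sig70} for hyperbolic sets. F.~Abdenur, C.~Bonatti and S.~Crovisier proved it for
isolated transitive sets of generic non-conservative diffeomorphisms
\cite[Theorem~3.5]{ABC11}. Their paper leaves the conservative case aside, so we prove
the statement that we need (Proposition~\ref{PropDense}) rather than quote it. The plan
of that proof is theirs: close the ergodic measures, then obtain barycentres from
heteroclinic cycles. For conservative maps, such cycles and the periodic orbits near
them also appear in \cite{AC13}, and the presence of hyperbolic orbits near elliptic
points is classical \cite{Zeh73}.

\medskip

We use three results without proof: R.~Mañé's ergodic closing lemma in its original
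form, S.~Hayashi's connecting lemma, and the density of invariant manifolds due to
Bonatti and Crovisier. They are stated in Section~\ref{SecTools}, and none of them
involves discretizations. The proof in \cite{Gui18} uses a strengthening of the first,
and it uses the third, whose proof rests on the second. Everything else is proved here,
apart from textbook facts: Baire's theorem, the Krein--Milman theorem, and the local
theory of hyperbolic periodic orbits \cite[Chapter~6]{KH95}. We do not treat the
variants for dissipative or expanding maps that are also stated in \cite{Gui18}.

\section{Statement of the theorem and outline of the proof}\label{SecStatement}

We denote by $\M$ the compact metrizable space of Borel probability measures on $\T^n$,
and by $\M(f)$ the subset of $f$-invariant ones. We fix a countable basis
$(U_\ell)_{\ell\ge0}$ of open subsets of $\M$. The uniform probability measure on a
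finite set $\omega$ is written $\mu_\omega$. In this notation, Theorem~\ref{TheoA}
reads as follows.

\begin{theorem}\label{TheoMain}
For a generic $f\in\D$ and a generic $x\in\T^n$, every element of $\M(f)$ is an
accumulation point of the sequence $(\mu_x^{f_N})_{N\ge1}$.
\end{theorem}

We will deduce it from a statement about prescribed starting points, which contains
both parts of \cite[Addendum~5]{Gui18}.

\begin{add}\label{Add}
Let $D\subset\T^n$ be countable and let $\mathcal N\subset\N$ be infinite. For a generic
$f\in\D$ and every $\mu\in\M(f)$, there are an increasing sequence $(N_k)$ in
$\mathcal N$ and periodic orbits $\omega_k$ of $f_{N_k}$ such that
$\mu_{\omega_k}\to\mu$, and such that each $x\in D$ satisfies $P_{N_k}(x)\in\omega_k$
for all large $k$. In particular, $\mu_x^{f_{N_k}}\to\mu$ for every $x\in D$.
\end{add}

Both results come from the following perturbation lemma.

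\begin{lemma}\label{LemMain}
A generic $f\in\D$ has the following property. Let $U\subset\M$ be an open set that
meets $\M(f)$, let $F\subset\T^n$ be finite, and let $\V$ be a neighbourhood of $f$.
Then for every large enough $N$, some $g\in\V$ has a periodic orbit $\omega$ such that
\[P_N(F)\subset\omega\subset E_N\qquad\text{and}\qquad\mu_\omega\in U.\]
\end{lemma}

Let us first derive the two statements from the lemma. We use two simple facts. The
first is that
\begin{equation}\label{EqCell}
P_N(x)=y\quad\text{whenever } y\in E_N \text{ and } d(x,y)<\tfrac1{2N}.
\end{equation}
The second holds because the boundary of an open set is closed and has empty interior.
\begin{itemize}
\item[(B)] Given countably many open subsets of $\D$, a generic $f$ belongs to each of
those whose closure contains $f$.
\end{itemize}

\begin{proof}[Proof of Addendum~\ref{Add}]
For a finite set $F\subset D$ and integers $\ell,N_0$, let $\mathcal S_{F,\ell,N_0}$ be
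the set of $f\in\D$ such that, for some $N\ge N_0$ in $\mathcal N$, the map $f_N$ has a
periodic orbit $\omega\supset P_N(F)$ with $\mu_\omega\in U_\ell$. Take $f$ satisfying
Lemma~\ref{LemMain}, and satisfying (B) for the interiors of these countably many sets.

Suppose that $U_\ell$ meets $\M(f)$. Apply the lemma to $U_\ell$, $F$ and an arbitrary
$\V$, with a large $N\ge N_0$ in $\mathcal N$; this gives $g$ and $\omega$. If
$\sup_x d(g'(x),g(x))<1/(2N)$, then $g'_N=g$ on $\omega$ by \eqref{EqCell}. Hence $g$ is
an interior point of $\mathcal S_{F,\ell,N_0}$. As $\V$ is arbitrary, (B) gives
$f\in\mathcal S_{F,\ell,N_0}$.

Given $\mu\in\M(f)$, apply this successively with finite sets $F$ increasing to $D$, with
sets $U_\ell\ni\mu$ whose diameters tend to $0$, and with $N_0$ larger than the order
found at the previous stage.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoMain}]
Take $f$ as in Addendum~\ref{Add}, with $D$ dense and $\mathcal N=\N$. For each $\ell$
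such that $U_\ell$ meets $\M(f)$ and each $N_0$, consider the open set
\[X_{\ell,N_0}=\bigcup_{N\ge N_0}\ \bigcup_{\substack{y\in E_N\\ \mu_y^{f_N}\in U_\ell}}
B\big(y,\tfrac1{2N}\big).\]
Let $(N_k)$ be the sequence associated with some $\mu\in U_\ell\cap\M(f)$. For $x\in D$,
the points $P_{N_k}(x)$ tend to $x$ and belong to $X_{\ell,N_0}$ for large $k$. So
$X_{\ell,N_0}$ is dense, and a generic point $x$ lies in all these sets. For such a
point, \eqref{EqCell} shows that each $U_\ell$ meeting $\M(f)$ contains $\mu_x^{f_N}$ for
arbitrarily large $N$.
\end{proof}

\step{Outline of the proof of Lemma~\ref{LemMain}.}
The main point is that the measures carried by periodic orbits are dense in $\M(f)$
(Section~\ref{SecClosing}). The ergodic closing lemma approximates the ergodic measures,
so we only need to approximate the midpoint of two periodic measures. To do so, we make
the two orbits hyperbolic, connect each one to the other, and create a periodic orbit
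that spends about the same long time near each of them. The grid appears only at the end
(Section~\ref{SecGrid}), where two conjugacies move a periodic orbit first through $F$
and then into $E_N$.

\section{Closing and connecting lemmas}\label{SecTools}

Here are the three results that we take from the literature. All perturbations are taken
in $\D$. The first result is due to Mañé \cite{Man82}, and its conservative version to
M.-C.~Arnaud \cite{Arn98}; see also \cite[\S4.1]{AB12}.

\begin{theorem}[Ergodic closing lemma]\label{ThmMane}
If $\mu$ is an ergodic measure of $f\in\D$, there are diffeomorphisms $g_k\to f$ and
periodic orbits $\omega_k$ of $g_k$ such that $\mu_{\omega_k}\to\mu$.
\end{theorem}

The second is due to Hayashi \cite{Hay97}. For the formulation below and the
conservative case, see L.~Wen and Z.~Xia \cite{WX00}, and also \cite[\S6]{BC04}.

\begin{theorem}[Connecting lemma]\label{ThmHayashi}
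Let $z$ be a non-periodic point of $f\in\D$, and let $\V$ be a neighbourhood of $f$.
There is an integer $L$ such that every neighbourhood $V$ of $z$ contains a neighbourhood
$V'$ of $z$ with the following property. Put $\Delta=\bigcup_{|t|\le L}f^t(V)$. If
$p,q\notin\Delta$, and if the forward orbit of $p$ and the backward orbit of $q$ both
meet $V'$, then there is $g\in\V$, equal to $f$ outside $\Delta$, for which $q$ is in the
forward orbit of $p$.
\end{theorem}

The third is a consequence of the connecting lemma for pseudo-orbits; see
\cite[Théorème~1.3 and its proof]{BC04} and \cite[\S4.1]{AB12}.

\begin{theorem}[Bonatti, Crovisier]\label{ThmBC}
For a generic $f\in\D$, the stable and unstable manifolds of every hyperbolic periodic
orbit are dense in $\T^n$.
\end{theorem}

The last two theorems are used together, in the usual way.

\begin{coro}\label{CorConnect}
Let $f$ satisfy the conclusion of Theorem~\ref{ThmBC}, and let $\omega,\omega'$ be
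hyperbolic periodic orbits of $f$. Every neighbourhood $\V$ of $f$ contains some $g$,
equal to $f$ near $\omega\cup\omega'$, for which $W^u(\omega)$ meets $W^s(\omega')$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{ThmHayashi} at a point $z\in W^u(\omega)\setminus\omega$, with $V$ so
small that $\overline\Delta$ misses $\omega\cup\omega'$. Both $W^u(\omega)$ and
$W^s(\omega')$ meet $V'$. Take for $p$ a backward iterate of a point of
$W^u(\omega)\cap V'$, so remote that $p$ and its backward orbit avoid $\Delta$.
Symmetrically, take for $q$ a remote forward iterate of a point of $W^s(\omega')\cap V'$.
The resulting $g$ changes neither the backward orbit of $p$ nor the forward orbit of $q$,
so $q\in W^u(\omega)\cap W^s(\omega')$ for $g$.
\end{proof}

All our other perturbations come from one standard local lemma (compare
\cite[Proposition~5.1.1]{Arn98}), whose proof we include.

\begin{lemma}[Elementary perturbation]\label{LemElem}
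For every neighbourhood $\mathcal U$ of $\Id$ in $\D$, there is $\eta>0$ with the
following property. Given $z\in\T^n$, $0<r<1/4$, $v\in\R^n$ and $Q\in SL_n(\R)$ such that
$\|v\|\le\eta r$ and $\|Q-\Id\|\le\eta$, there is $h\in\mathcal U$, supported in $B(z,r)$,
with $h(z)=z+v$ and $Dh(z)=Q$.
\end{lemma}

\begin{proof}
Conjugating by a homothety of ratio $r<1$ does not increase the $C^1$ distance to the
identity, so we may work in the unit ball of $\R^n$, with $z=0$ and $r=1$. Let $\chi$ be a
smooth function supported in this ball and equal to $1$ on $B(0,1/2)$. Let $Y$ be either
a constant vector field, in which case we set $\delta=0$, or a linear vector field of
trace zero, in which case we set $\delta=1$. Define
\[\widetilde Y_i=\frac1{n-1+\delta}\sum_{j=1}^n\partial_j\big(\chi\,(x_jY_i-x_iY_j)\big).\]
The field $\widetilde Y$ is divergence-free by antisymmetry, and equals $Y$ on $B(0,1/2)$
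by Euler's identity. It depends linearly on $Y$, so its time-one map $\varphi_Y$ tends to
the identity in the $C^1$ topology as $Y\to0$. Take $h=\varphi_v\circ\varphi_{\log Q}$.
\end{proof}

Applying the lemma in disjoint balls of fixed radius gives the following.

\begin{coro}\label{CorMove}
Let $V$ be a neighbourhood of a finite set $Z\subset\T^n$. For each $z\in Z$, let
$(x_k^z)_k$ and $(y_k^z)_k$ be two sequences tending to $z$. Then there are
diffeomorphisms $h_k\to\Id$ in $\D$, supported in $V$, such that $h_k(x_k^z)=y_k^z$ for
all $z\in Z$ and all large $k$.
\end{coro}

\section{A closing lemma for non-ergodic measures}\label{SecClosing}

\begin{prop}\label{PropDense}
For a generic $f\in\D$, the measures $\mu_\omega$, where $\omega$ ranges over the
hyperbolic periodic orbits of $f$, are dense in $\M(f)$.
\end{prop}

\begin{proof}
Let $\Gamma\subset\D\times\M$ be the closure of the set of pairs $(g,\mu_\omega)$, where
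$\omega$ is a hyperbolic periodic orbit of $g$.

\step{Step 1: making a periodic orbit hyperbolic.}
\emph{If $\omega$ is any periodic orbit of any $f\in\D$, then $(f,\mu_\omega)\in\Gamma$.}

Let $p\in\omega$, let $\tau$ be its period, and let $A=Df^\tau(p)$. Take $h$ as in
Lemma~\ref{LemElem}, with $h(p)=p$, $Dh(p)=Q$, and a support containing no other point of
$\omega$. Replacing $f$ by $h\circ f$ keeps the orbit $\omega$ and replaces $A$ by $QA$.
As $\Gamma$ is closed, we are therefore free to make arbitrarily small changes of $A$ that
preserve its determinant. In particular, we may suppose that $A$ has $n$ distinct complex
eigenvalues.

If $\R^n$ is a direct sum $G_1\oplus G_2$ of two nonzero $A$-invariant subspaces, multiply
$A$ by $e^{s\dim G_2}$ on $G_1$ and by $e^{-s\dim G_1}$ on $G_2$. For every small $s>0$,
this makes $\omega$ hyperbolic.

Otherwise $n=2$ and $A$ is conjugate to a rotation, which we may suppose to have finite
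order $q$. Fix $w\neq0$, and put $z=p+rw$ and $z'=f^{\tau q}(z)$. As $r\to0$,
\[f^{\tau k}(z)=p+rA^kw+o(r)\quad(0\le k\le q),\qquad Df^{\tau q}(z)\to\Id.\]
So $d(z,z')=o(r)$. Since $A^kw\ne w$ for $0<k<q$, there is $c>0$ such that, for small
$r$, the ball $B(z',cr)$ contains none of the points $f^t(z)$ with $0<t<\tau q$.
Lemma~\ref{LemElem} gives $h_r\to\Id$, supported in this ball, such that
\[h_r(z')=z,\qquad Dh_r(z')=\diag(e^r,e^{-r})\,\big(Df^{\tau q}(z)\big)^{-1}.\]
Then $z$ is a hyperbolic periodic point of $h_r\circ f$, and the measure carried by its
orbit tends to $\mu_\omega$.

\step{Step 2: closing a heteroclinic cycle.}
\emph{Let $\omega\ne\omega'$ be hyperbolic periodic orbits of $g\in\D$. If there are points
$a\in W^u(\omega)\cap W^s(\omega')$ and $b\in W^u(\omega')\cap W^s(\omega)$, then
$\big(g,\frac12(\mu_\omega+\mu_{\omega'})\big)\in\Gamma$.}

Let $\tau$ be a common multiple of the two periods. By the Hartman--Grobman theorem, a
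point of $\omega'$ has a neighbourhood parametrized homeomorphically by a product of two
closed balls centred at $0$, in which
\[g^\tau(s,Ru)=(Ss,u)\]
for two linear contractions $R$ and $S$. Choose $i,j\ge0$ such that $g^i(a)$ and
$g^{-j}(b)$ have the form $(s,0)$ and $(0,u)$ respectively, and put
\[a_m=g^{-i}(s,R^mu),\qquad T_m=i+\tau m+j.\]
For $0\le k\le m$ we have
\begin{align*}
g^{i+\tau k}(a_m)&=(S^ks,R^{m-k}u), & g^{i+\tau k}(a)&=(S^ks,0),\\
g^{T_m-j-\tau k}(a_m)&=(S^{m-k}s,R^ku), & g^{-j-\tau k}(b)&=(0,R^ku).
\end{align*}
The vectors $R^{m-k}u$ and $S^{m-k}s$ tend to $0$ uniformly for $k\le 2m/3$. By uniform
continuity of the parametrization and of the maps $g^t$ with $|t|\le i+j+\tau$,
\begin{equation}\label{EqShadow}
\max_{0\le t\le T_m/2}\Big[d\big(g^t(a_m),g^t(a)\big)
+d\big(g^{T_m-t}(a_m),g^{-t}(b)\big)\Big]\underset{m\to+\infty}{\longrightarrow}0.
\end{equation}
In particular $a_m\to a$ and $g^{T_m}(a_m)\to b$. The forward orbit of $a$ and the
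backward orbit of $b$ converge to $\omega'$, so \eqref{EqShadow} also gives
$\frac1{T_m}\sum_{t=0}^{T_m-1}\delta_{g^t(a_m)}\to\mu_{\omega'}$.

The points $a$ and $b$ are not periodic and lie on different orbits. Let $K$ be the union
of $\omega$, $\omega'$ and these two orbits, with the points $a$ and $b$ removed. It is
compact, so $\{a,b\}$ has a neighbourhood $V$ whose closure misses $K$. By
\eqref{EqShadow}, for large $m$ the points $g^t(a_m)$ with $0<t<T_m$ are all close to $K$,
hence outside $V$.

The same construction near $\omega$ gives points $b_m\to b$ and times
$T'_m=i'+\tau m+j'$ such that $g^{T'_m}(b_m)\to a$, the intermediate points avoid $V$, and
the averages along these segments tend to $\mu_\omega$. Corollary~\ref{CorMove} provides
$h_m\to\Id$, supported in $V$, with
\[h_m\big(g^{T_m}(a_m)\big)=b_m,\qquad h_m\big(g^{T'_m}(b_m)\big)=a_m.\]
The two segments then form a periodic orbit of $h_m\circ g$. As $T_m/T'_m\to1$, its
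measure tends to $\frac12(\mu_\omega+\mu_{\omega'})$. We conclude by Step~1.

\step{Step 3: creating a heteroclinic cycle.}
\emph{If $f$ satisfies the conclusion of Theorem~\ref{ThmBC} and $\omega\ne\omega'$ are
hyperbolic periodic orbits of $f$, then
$\big(f,\frac12(\mu_\omega+\mu_{\omega'})\big)\in\Gamma$.}

By symmetry, we may suppose that $\dim W^u(\omega)\ge\dim W^u(\omega')$, that is,
\[\dim W^u(\omega)+\dim W^s(\omega')\ge n.\]
Let $\V$ be an open neighbourhood of $f$ on which the two orbits have distinct hyperbolic
continuations $\omega_g$ and $\omega'_g$. Corollary~\ref{CorConnect} gives $g_1\in\V$ and
a point $a\in W^u(\omega)\cap W^s(\omega')$ for $g_1$. By the inequality on dimensions,
there are matrices $Q\in SL_n(\R)$ arbitrarily close to $\Id$ such that
\[Q\big(T_aW^u(\omega)\big)+T_aW^s(\omega')=\R^n.\]
Take $h$ as in Lemma~\ref{LemElem}, with $h(a)=a$, $Dh(a)=Q$, and a support that meets the
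closure of the orbit of $a$ only at $a$. Passing from $g_1$ to $h\circ g_1\in\V$ keeps the
orbit of $a$ and the space $T_aW^s(\omega')$, and applies $Q$ to $T_aW^u(\omega)$. The
intersection is now transverse. Hence $W^u(\omega_g)$ meets $W^s(\omega'_g)$ for all $g$ in
a nonempty open set $\V'\subset\V$.

This open set contains a diffeomorphism satisfying the conclusion of Theorem~\ref{ThmBC}.
A second use of Corollary~\ref{CorConnect} gives $g\in\V'$ for which $W^u(\omega'_g)$ also
meets $W^s(\omega_g)$. By Step~2, the pair
$\big(g,\frac12(\mu_{\omega_g}+\mu_{\omega'_g})\big)$ belongs to $\Gamma$. It tends to
$\big(f,\frac12(\mu_\omega+\mu_{\omega'})\big)$ as $\V$ shrinks to $f$.

\step{Step 4: convexity.}
Let $\mathcal H_\ell$ be the set of diffeomorphisms having a hyperbolic periodic orbit
whose measure lies in $U_\ell$. It is open, since hyperbolic periodic orbits persist. Take
$f$ satisfying the conclusion of Theorem~\ref{ThmBC}, and satisfying (B) for the sets
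$\mathcal H_\ell$. Put $\Gamma_f=\{\mu\in\M\mid(f,\mu)\in\Gamma\}$. If $U_\ell$ meets
$\Gamma_f$, then $f\in\overline{\mathcal H_\ell}$, and so $f\in\mathcal H_\ell$. Thus
$\Gamma_f$ is exactly the closure of the set of measures carried by hyperbolic periodic
orbits of $f$.

By Step~3, the closed set $\Gamma_f$ contains the midpoint of any two of its elements, so
it is convex. By Theorem~\ref{ThmMane} and Step~1, it contains the ergodic measures, which
are the extreme points of $\M(f)$. The Krein--Milman theorem gives $\Gamma_f=\M(f)$.
\end{proof}

\section{Proof of the perturbation lemma}\label{SecGrid}

\begin{proof}[Proof of Lemma~\ref{LemMain}]
Let $f$ satisfy the conclusion of Proposition~\ref{PropDense}, and let $U$, $F$ and $\V$
be as in the lemma, with $\V$ open. Choose $\mu\in U\cap\M(f)$, and then $\theta>0$ so
small that the invariant measure
\[\nu=(1-\theta)\mu+\theta\Leb\]
belongs to $U$. There are periodic orbits $\omega_k$ of $f$ with $\mu_{\omega_k}\to\nu$.

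\step{Step 1: moving the orbit through $F$.}
Every open ball $B$ satisfies $\liminf_k\mu_{\omega_k}(B)\ge\nu(B)>0$. So each point
$z\in F$ is the limit of a sequence of points $x_k^z\in\omega_k$. Corollary~\ref{CorMove}
gives $h_k\to\Id$ with $h_k(x_k^z)=z$ for all $z\in F$ and all large $k$. We have
$h_kfh_k^{-1}\to f$ and $\mu_{h_k(\omega_k)}\to\nu$. Fixing a large $k$, we obtain a
diffeomorphism $f'=h_kfh_k^{-1}\in\V$ and a periodic orbit $\omega'=h_k(\omega_k)$ of $f'$
such that $F\subset\omega'$ and $\mu_{\omega'}\in U$.

\step{Step 2: moving the orbit onto the grid.}
The finite set $\omega'$ is now fixed, and $P_N(z)\to z$ for each $z\in\omega'$.
Corollary~\ref{CorMove} gives $h'_N\to\Id$ with $h'_N=P_N$ on $\omega'$ for all large $N$.
Then $\omega=P_N(\omega')$ is a periodic orbit of $g=h'_Nf'(h'_N)^{-1}$, and
$P_N(F)\subset\omega\subset E_N$. As $N\to+\infty$, we have $g\to f'$ and
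$\mu_\omega\to\mu_{\omega'}$. Hence $g\in\V$ and $\mu_\omega\in U$ for all large $N$.
\end{proof}

\appendix

\section{A remark on more general grids}

The arithmetic structure of the grids plays no role above. We used only that the sets
$E_N$ are finite, that $P_N$ tends uniformly to the identity, and that each $y\in E_N$ has
a neighbourhood on which $P_N$ is equal to $y$. These neighbourhoods can replace the balls
of radius $1/(2N)$ in Section~\ref{SecStatement}. Theorem~\ref{TheoMain} and
Addendum~\ref{Add} therefore hold, with the same proofs, for the nearest-point projections
onto any sequence of finite sets that converges to $\T^n$ in the Hausdorff distance.

\end{document}
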